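# Full sets are not definable, even with choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swan proved, assuming the consistency of ZFC, that CZF defines no full set of multivalued functions from $\omega^\omega$ to $\omega$. Hence CZF lacks the weak existence property. He conjectured that the consistency of CZF suffices, and left open what happens when choice principles are added. We prove his conjecture, already for multivalued functions from $\omega$ to $2$. We then show that the weak existence property still fails after adding any combination of countable choice, relativized dependent choice, the presentation axiom, choice in all finite types, the regular extension axiom and full separation. For each level of finite-type choice we find the exact pure type at which full sets cease to be definable.

## 1. Introduction

### Definitions

CZF has intuitionistic logic and the axioms Extensionality, Pairing, Union, Strong Infinity, Bounded Separation, Set Induction, Strong Collection and Subset Collection.

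Let $\mathrm{mv}(A,B)$ be the class of relations $R\subseteq A\times B$ with domain $A$. A set $C\subseteq\mathrm{mv}(A,B)$ is *full for $(A,B)$* if every $R\in\mathrm{mv}(A,B)$ includes some $S\in C$. Over the other axioms, Subset Collection is equivalent to *Fullness*: every pair $(A,B)$ has a full set [1].

A theory $T$ has the *existence property* (EP) if every provable sentence $\exists x\,\varphi(x)$ has a provably definable witness. It has the *weak existence property* (wEP) if every such sentence has a provably definable inhabited set of witnesses. EP implies wEP.

For definable $A$ and $B$, say that $T$ *defines a full set for $(A,B)$* if there is a formula $\chi(C)$ with no other free variables such that
$$T\vdash\exists!C\,\chi(C),\qquad T\vdash\forall C\,\bigl(\chi(C)\to C\text{ is full for }(A,B)\bigr).\tag{1}$$
The union of an inhabited set of full sets is full. So an extension of CZF with wEP defines a full set for every such pair.

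We consider the following additional axioms.

- **Sep** is Separation for all formulas.
- A set $A$ is a *base* if every relation with domain $A$ includes a function with domain $A$. **AC$_\omega$** says that $\omega$ is a base. **PAx** says that every set is a surjective image of a base.
- **RDC** is the following schema. If $\forall x(\varphi(x)\to\exists y(\varphi(y)\wedge\psi(x,y)))$ and $\varphi(x_0)$, then $x_0$ starts a sequence $(x_n)$ with $\varphi(x_n)\wedge\psi(x_n,x_{n+1})$ for all $n$. It implies dependent choice, **DC**.
- The *finite types* are generated from $\omega$ by $A\times B$ and $B^A$. The type $\omega$ has level $0$, a product has the larger level of its factors, and $B^A$ has level $\max(\mathrm{lev}A+1,\mathrm{lev}B)$. **AC$^n$** says that all types of level at most $n$ are bases. **AC$_{\rm FT}$** says that all finite types are bases.
- **REA** says that every set is included in a regular set. An inhabited transitive set $r$ is *regular* if, for all $a\in r$ and $R\in\mathrm{mv}(a,r)$, some $b\in r$ satisfies $\mathrm{Coll}(a,b,xRy)$. Here
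$$\mathrm{Coll}(a,b,\varphi):\equiv\forall x\in a\,\exists y\in b\,\varphi\ \wedge\ \forall y\in b\,\exists x\in a\,\varphi .$$
- **MP** says that $\exists n\,f(n)=1$ follows from its double negation, for all $f\in2^\omega$. **LPO** says that this statement is decidable.

Put $N_0=\omega$, $N_{n+1}=\omega^{N_n}$ and $N_\omega=\bigcup_nN_n$.

### Previous results

Friedman and Ščedrov [4] showed that IZF lacks EP, using full Separation together with Collection. Choice alone does not destroy EP: IZF with Replacement in place of Collection has EP even with RDC [3]. CZF with countable choice, dependent choice or PAx has the numerical existence property [8].

Rathjen [9] proved wEP for the variants of CZF in which Subset Collection is omitted, weakened to Exponentiation, or strengthened to Power Set. See [2, 10] for the passage to EP.

For CZF itself, the best result I know is Swan's [12]: *if ZFC is consistent, then CZF does not define a full set for $(\omega^\omega,\omega)$.* His proof uses choice in the metatheory, and countable choice fails in one of his models. He closes with two problems, for which I know no earlier solution:

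1. He conjectures that the consistency of CZF is enough.
2. He leaves open whether CZF with choice principles has EP.

### New results

**Theorem A.** *If CZF is consistent, then it does not define a full set for $(\omega,2)$, nor for $(\omega^\omega,\omega)$. This implication is provable in primitive recursive arithmetic (PRA). Thus PRA proves that CZF has wEP if and only if CZF is inconsistent.*

Let
$$T^+=\mathrm{CZF+Sep+REA+RDC+PAx+MP}.$$

**Theorem B.** *Assume that ZFC is consistent.*

*(a) $\mathrm{CZF+Sep+REA+LPO}$ does not define a full set for $(\omega,2)$.*

*(b) For each $n\ge0$, $T^++\mathrm{AC}^n$ does not define a full set for $(2^{N_n},2)$. In particular, $T^+$ does not define one for $(2^\omega,2)$.*

*(c) $T^++\mathrm{AC_{FT}+LPO}$ does not define a full set for $(2^D,2)$, where $D=2^{N_\omega}$.*

**Corollary C.** *Assume that ZFC is consistent.*

*(i) No theory between CZF and $T^++\mathrm{AC_{FT}+LPO}$ has wEP or EP. This includes CZF with any combination of $\mathrm{AC}_\omega$, DC, RDC, PAx, $\mathrm{AC_{FT}}$ and REA.*

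*(ii) If $\mathrm{CZF+AC}^n\subseteq T\subseteq T^++\mathrm{AC}^n$, then $T$ defines a full set for $(N_m,2)$ if and only if $m\le n$.*

In Theorem A, $\omega$ cannot be replaced by a finite ordinal, nor $2$ by $1$. Power Set cannot be added in Theorem B, since it makes $\mathrm{mv}(A,B)$ itself a full set. For theories containing Sep, the new point is the undefinability of full sets, since Sep with Collection is already a known obstruction to EP [4]. I make no claim about the stronger choice principle $\Pi\Sigma$-AC, for which a restricted form of EP holds [11].

We will use the following reduction.

**Lemma 1 (CZF).** *Suppose $i:A\to A'$ and $r:A'\to A$ satisfy $ri=\mathrm{id}$, and $2\subseteq B$. From $i$ and a full set $C$ for $(A',B)$ one can define a full set for $(A,2)$.*

*Proof.* Put $S^\flat=\{(a,e)\in A\times2:(i(a),e)\in S\}$, and take $\{S^\flat:S\in C\}\cap\mathrm{mv}(A,2)$. Given $R\in\mathrm{mv}(A,2)$, some $S\in C$ is included in $\{(a',e):(r(a'),e)\in R\}$. Then $S^\flat\subseteq R$ and $S^\flat\in\mathrm{mv}(A,2)$. ∎

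## 2. Topological semantics

We use the usual Heyting-valued semantics over a space; see [6], and [5] for Heyting-valued interpretations within CZF. In Section 3 the space is countable and the metatheory is CZF. In Sections 4 and 5 the space is a proper class and the metatheory is ZFC.

Let $X$ be a space with a base that contains $X$ and is closed under binary intersections. A *name* is, inductively, a set of pairs $(x,W)$ with $x$ a name and $W$ a basic open. For a set $\mathcal S$ of basic opens, an *$\mathcal S$-name* is a name that hereditarily uses only opens in $\mathcal S$.

For subclasses of $X$, write $Y\Rightarrow Z$ for $\{z:z\in Y\to z\in Z\}$. Define
$$\|a\in b\|=\bigcup_{(y,W)\in b}W\cap\|a=y\|,$$
$$\|a=b\|=\operatorname{int}\Bigl(\bigcap_{(x,W)\in a}(W\Rightarrow\|x\in b\|)\cap\bigcap_{(y,W)\in b}(W\Rightarrow\|y\in a\|)\Bigr).$$
Interpret $\bot,\wedge,\vee$ by $\emptyset,\cap,\cup$, and $\to$ by the interior of $\Rightarrow$. Interpret $\exists$ by the union over all names, and $\forall$ by the interior of the intersection. Each formula thus has a definable open class as its value.

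Write $z\Vdash\varphi$ for $z\in\|\varphi\|$, and $U\Vdash\varphi$ for $U\subseteq\|\varphi\|$. Call $\varphi$ *valid* if $X\Vdash\varphi$. We use the following standard facts, proved by induction on names and formulas.

- **(S1)** Intuitionistic logic with equality is sound. This remains so with extra predicates whose values respect equality.
- **(S2)** $\|\exists x\in a\,\varphi\|=\bigcup_{(x,W)\in a}W\cap\|\varphi(x)\|$ and $\|\forall x\in a\,\varphi\|=\operatorname{int}\bigcap_{(x,W)\in a}(W\Rightarrow\|\varphi(x)\|)$.
- **(S3)** Extensionality and Set Induction, for all formulas, are valid. The name $\{(a,X),(b,X)\}$ denotes $\{a,b\}$. The name $\{(y,W\cap W'):(x,W)\in a,\ (y,W')\in x\}$ denotes $\bigcup a$. We write $\langle a,b\rangle$ for the resulting name of the ordered pair.
- **(S4)** Define *check names* by $\check a=\{(\check x,X):x\in a\}$. For bounded $\theta$, we have $z\Vdash\theta(\check a_1,\dots,\check a_k)$ if and only if $\theta(a_1,\dots,a_k)$. The name $\check\omega$ denotes $\omega$.

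We omit checks on natural numbers. All other axioms will be verified below, using the following notion.

**Definition.** A set $\mathcal S$ of basic opens is *good* if it contains $X$, is closed under binary intersections, and has the following refinement property. Let $P$ be any basic open, let $W\in\mathcal S$, and let a family of opens cover $P\cap W$. Then for each $z\in P\cap W$ there is $G\in\mathcal S$ such that $z\in G\subseteq W$ and $P\cap G$ lies inside one member of the family.

**Lemma 2.** *Let $\mathcal S$ be good, $a$ an $\mathcal S$-name, $\mathcal Y$ a class of names, and $P$ a basic open. Suppose that*
$$P\cap W\subseteq\bigcup_{y\in\mathcal Y}\|\varphi(x,y)\|\quad\text{for all }(x,W)\in a.$$
*Then $P\Vdash\mathrm{Coll}(a,b,\varphi)$ for some set $b\subseteq\mathcal Y\times\mathcal S$. In ZFC we can take $|b|\le|a|\cdot|\mathcal S|$.*

*Proof.* Call $(y,G)\in\mathcal Y\times\mathcal S$ a *witness* for $(x,W)\in a$ if $G\subseteq W$ and $P\cap G\Vdash\varphi(x,y)$. By goodness, the opens of the witnesses for $(x,W)$ cover $P\cap W$.

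We need a set $b$ of witnesses that retains this covering property for every $(x,W)\in a$. If $X$ is a set, apply Strong Collection to the triples $(x,W,z)$ with $(x,W)\in a$ and $z\in P\cap W$. In ZFC, choose instead one witness $(y,G)$ for each $(x,W)$ and $G$ for which there is one.

By (S2), the covering property gives the first half of $\mathrm{Coll}$. The second half holds because every member of $b$ is a witness. ∎

## 3. Proof of Theorem A

We show that a set provably definable in CZF belongs to every sufficiently closed transitive class. We then construct two such classes with no full set for $(\omega,2)$ in common.

### 3.1 Closed classes

Add a unary predicate $M$ to the language. Let $\mathrm{CZF}(M)$ consist of CZF in the original language, Set Induction for all formulas of the new language, and the following axioms.

- **(M1)** $M$ is transitive, contains $\omega$ as an element, and is closed under pairs and unions. For bounded $\in$-formulas $\theta$ and $a,\vec p\in M$, it contains $\{x\in a:\theta(x,\vec p)\}$.
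- **(M2)** If $a\in M$ and $\forall x\in a\,\exists y\in M\,\varphi$, then $\exists b\in M\,\mathrm{Coll}(a,b,\varphi)$. Here $\varphi$ is any formula of the new language, with arbitrary parameters.
- **(M3)** For all $a,b\in M$, some $C\in M$ is full for $(a,b)$.

**Lemma 3.** *If CZF proves the sentence $\exists x\,\chi(x)$, then $\mathrm{CZF}(M)$ proves $\exists x\in M\,\chi(x)$.*

The formula $\chi$ is not relativized to $M$. The proof uses a two-node Kripke model, a device also used in [4] and [12].

*Proof.* Define a translation $\varphi^\sharp$ of $\in$-formulas. It fixes atomic formulas and $\bot$, commutes with $\wedge$ and $\vee$, and satisfies
$$\begin{aligned}
(\varphi\to\psi)^\sharp&=(\varphi^\sharp\to\psi^\sharp)\wedge(\varphi\to\psi),\\
(\forall x\,\varphi)^\sharp&=(\forall x\in M\,\varphi^\sharp)\wedge\forall x\,\varphi,\\
(\exists x\,\varphi)^\sharp&=\exists x\in M\,\varphi^\sharp .
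\end{aligned}$$
This is forcing at the lower node of the Kripke model with domains $M\subseteq V$. So it is sound for intuitionistic logic, with free variables ranging over $M$. By induction on formulas, $\varphi^\sharp\to\varphi$.

For $a\in M$, transitivity gives
$$(\forall x\in a\,\varphi)^\sharp\leftrightarrow\forall x\in a\,\varphi^\sharp,\qquad(\exists x\in a\,\varphi)^\sharp\leftrightarrow\exists x\in a\,\varphi^\sharp .$$
Hence, for bounded $\theta$ with parameters in $M$, both $\theta$ and $\forall\vec z\,\theta$ are equivalent to their translations.

We check the translations of the axioms. The axioms themselves hold, so their untranslated conjuncts need no attention.

- Extensionality and the equality axioms for atomic formulas have the form $\forall\vec z\,\theta$ with $\theta$ bounded.
- Pairing, Union, Strong Infinity, Bounded Separation and Fullness can be written as $\forall\vec x\,\exists y\,\forall z\,\theta$ with $\theta$ bounded. For $\vec x\in M$, (M1) and (M3) supply a witness $y\in M$.
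- For Strong Collection, the translated premise gives $\forall x\in a\,\exists y\in M\,\varphi^\sharp$. Apply (M2) to $\varphi^\sharp$.
- For Set Induction, the translated premise implies the original premise, and hence $\forall a\,\varphi(a)$. It also gives $\forall a\in M\,(\forall x\in a\,\varphi^\sharp(x)\to\varphi^\sharp(a))$. Apply Set Induction to $a\in M\to\varphi^\sharp(a)$, using transitivity.

Thus $\mathrm{CZF}(M)$ proves $\exists x\in M\,\chi^\sharp(x)$, and $\chi^\sharp$ implies $\chi$. ∎

### 3.2 The even class and the odd class

Work in CZF. Let $X=\omega\cup\{\infty\}$, with basic opens $[l,\infty)$ and $[l,\infty]$ for $l\in\omega$. Put
$$I_0=\{0,2,4,\dots\},\qquad I_1=\{0,1,3,5,\dots\},\qquad I_2=\omega .$$
Let $\mathcal S_i$ consist of the basic opens with $l\in I_i$. Let $\rho_i(n)$ be the greatest element of $I_i$ that is at most $n$. Call $Y\subseteq X$ *$i$-saturated* if $n\in Y\leftrightarrow\rho_i(n)\in Y$ for all $n\in\omega$.

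**Lemma 4.** *Each $\mathcal S_i$ is good. The value of a bounded formula whose parameters are $\mathcal S_i$-names is an $i$-saturated set, and is a union of members of $\mathcal S_i$.*

*Proof.* Let $P$, $W$, a cover of $P\cap W$, and $z\in P\cap W$ be given. If $z\in\omega$, take $G=[\rho_i(z),\infty)\subseteq W$. The set $P\cap G$ is a final segment of $\omega$. A member of the cover containing its least point includes all of it. If $z=\infty$, take a member $O$ of the cover containing $\infty$. Then $O\cap W$ includes some $G=[l,\infty]$ with $l\in I_i$.

Members of $\mathcal S_i$ are saturated. Saturation is preserved by unions, intersections and $\Rightarrow$. It is also preserved by interior, since a saturated set that includes $[n,\infty)$ includes $[\rho_i(n),\infty)$. These operations, for set-indexed families, take sets to sets. Induction on names, followed by induction on formulas using (S2), shows that bounded formulas have saturated sets as values.

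Finally, a saturated open containing $n$ includes $[\rho_i(n),\infty)$. An open containing $\infty$ includes $[l,\infty]$ for some $l\in I_i$. ∎

Interpret predicates $M_i$ by
$$\|a\in M_i\|=\bigcup\{\|a=b\|:b\text{ is an }\mathcal S_i\text{-name}\}.$$
These values respect equality. Quantifiers restricted to $M_i$ are computed by ranging over $\mathcal S_i$-names.

**Lemma 5.** *For $i=0,1,2$, CZF proves the validity of each axiom of $\mathrm{CZF}(M_i)$.*

*Proof.* It suffices to check (M1)–(M3). Indeed, $M_2$ is the whole universe, so the case $i=2$ together with (S3) gives CZF itself.

(M1). Transitivity follows from the clause for $\in$. The names in (S3) and (S4) handle pairs, unions and $\omega$. By Lemma 4, the subset of $a$ defined by a bounded $\theta$ has the $\mathcal S_i$-name
$$\{(x,G):G\in\mathcal S_i\text{ and }G\subseteq W\cap\|\theta(x)\|\text{ for some }(x,W)\in a\}.\tag{2}$$

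(M2). Apply Lemma 2 on each basic open forcing the premise, with $\mathcal Y$ the class of $\mathcal S_i$-names.

(M3). Let $a,b$ be $\mathcal S_i$-names. Put
$$Q=\{(\langle x,y\rangle,G):x\in\operatorname{dom}a,\ y\in\operatorname{dom}b,\ G\in\mathcal S_i\}.$$
Fix a basic $P$, and let $E_P=\{(x,W,z):(x,W)\in a,\ z\in P\cap W\}$. Suppose $P\Vdash R\in\mathrm{mv}(a,b)$. By goodness, for each $(x,W,z)\in E_P$ there is $(\langle x,y\rangle,G)\in Q$ with
$$z\in G\quad\text{and}\quad P\cap G\Vdash\langle x,y\rangle\in R .$$

Apply Subset Collection to $E_P$ and $Q$, with $R$ as the varying parameter. We obtain a set $c_P$ such that, for every such $R$, some $S\in c_P$ consists of these witnesses and contains one for each element of $E_P$. Then $S\subseteq Q$ and
$$P\Vdash S\subseteq R\wedge S\in\mathrm{mv}(a,b).$$

The basic opens form a set. So Strong Collection and Union give one set $c$ that serves as $c_P$ for every $P$. Put
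$$C=\{(S,G):S\in c,\ S\subseteq Q,\ G\in\mathcal S_i,\ G\Vdash S\in\mathrm{mv}(a,b)\}.$$
This is an $\mathcal S_i$-name, and $C\subseteq\mathrm{mv}(a,b)$ is valid. For $S\in c$ with $S\subseteq Q$, Lemma 4 gives $\|S\in\mathrm{mv}(a,b)\|\subseteq\|S\in C\|$. Hence it is valid that $C$ is full. ∎

### 3.3 The contradiction

Suppose (1) holds for $T=\mathrm{CZF}$ and $(A,B)=(\omega,2)$. By Lemmas 3 and 5, it is valid that the unique $C$ with $\chi(C)$ lies in both $M_0$ and $M_1$. By transitivity, so do all its elements.

Consider the name
$$R=\{(\langle n,0\rangle,[n,\infty]):n\in\omega\}\cup\{(\langle n,1\rangle,[0,\infty)):n\in\omega\}.$$
Since $[n,\infty]\cup[0,\infty)=X$, the statement $R\in\mathrm{mv}(\omega,2)$ is valid. Apply fullness of $C$ at the point $\infty$. We obtain an $\mathcal S_0$-name $S_0$, an $\mathcal S_1$-name $S_1$, and $l\in\omega$ such that
$$[l,\infty]\Vdash S_0=S_1\ \wedge\ S_0\subseteq R\ \wedge\ S_0\in\mathrm{mv}(\omega,2).$$
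Put $Y_i=\|\langle l+1,0\rangle\in S_i\|$, which is $i$-saturated. Then
$$Y:=Y_0\cap[l,\infty]=Y_1\cap[l,\infty]\subseteq[l+1,\infty].$$

The point $\infty$ does not force $\langle l+1,1\rangle\in R$, so $\infty\in Y$. Since $Y$ is open, it contains a natural number.

Suppose $m\in Y$ is a natural number with $m>l$. For one $i\in\{0,1\}$ we have $m\notin I_i$, so $\rho_i(m)=\rho_i(m-1)$. Thus $m-1\in Y_i$, and therefore $m-1\in Y$. Downward induction gives $l\in Y$, a contradiction.

This argument is a derivation of $\bot$ in CZF. Both translations, and their soundness proofs, are given by primitive recursion on formulas and derivations. So we have a primitive recursive transformation, verifiable in PRA, of the two proofs in (1) into a CZF-proof of $\bot$.

The assertion for $(\omega^\omega,\omega)$ follows from Lemma 1, because $\omega$ is a retract of $\omega^\omega$ by constant functions and evaluation at $0$. An inconsistent theory trivially has wEP. This proves Theorem A. ∎

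## 4. The models for Theorem B

From now on we work in ZFC, and classes are definable with parameters. The translation of Lemma 3 does not handle Sep. We therefore construct models in which no full set for the relevant pair is definable at all. The idea of using a proper class of Kripke nodes to obtain Sep and Subset Collection without Power Set is due to Lubarsky [7].

### 4.1 A homogeneous line

Fix an infinite regular cardinal $\kappa$ and an ordered field $F$ of cofinality $\kappa$. For example, take $\mathbb Q(t_\xi:\xi<\kappa)$, with each $t_\xi$ larger than the field generated by the earlier ones.

Let $L$ be the class of functions $\mathrm{Ord}\to F$ that vanish from some ordinal on, ordered lexicographically. Each is coded by a set, namely its restriction to its support. For $\alpha\ge1$, let $L_\alpha$ be the set of those that vanish from $\alpha$ on. The set $L_1\cong F$ is cofinal and coinitial in $L$. Let $e_\beta$ have value $1$ at $\beta$ and $0$ elsewhere.

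Write $l\sim_\alpha m$ if $c\le l\leftrightarrow c\le m$ for all $c\in L_\alpha$. This is an equivalence relation with convex classes.

**Lemma 6.**

*(i) If $x<y<z$ and $x<y'<z$, some automorphism of $L$ sends $y$ to $y'$ and is the identity outside $(x,z)$. It is uniformly definable from these four points.*

*(ii) If $x<y$, there is $y'$ with $x<y'<y$ and $y'\sim_\alpha x$.*

*(iii) For each $m\in L$ there is $l\in L_{\alpha+1}$ with $l\le m$ and $l\sim_\alpha m$.*

*Proof.* (i) It suffices to show that all intervals $[x,y]$ with $x<y$ are uniformly isomorphic. We can then map $[x,y]$ onto $[x,y']$ and $[y,z]$ onto $[y',z]$.

Let $\beta$ be the first coordinate at which $x$ and $y$ differ, and put $l^+(\gamma)=l(\beta+1+\gamma)$. The interval $[x,y]$ has three consecutive parts.

- The part with $l(\beta)=x(\beta)$ is isomorphic to $\{m\in L:m\ge0\}$, by $l\mapsto l^+-x^+$.
- The part with $x(\beta)<l(\beta)<y(\beta)$ is isomorphic to the lexicographic product $(0,1)_F\times L$. Rescale $l(\beta)$ affinely and pair it with $l^+$.
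- The part with $l(\beta)=y(\beta)$ is isomorphic to $\{m\in L:m\le0\}$, by $l\mapsto l^+-y^+$.

These three orders do not depend on $x$ and $y$.

(ii) Take $\beta\ge\alpha$ with $x,y\in L_\beta$, and put $y'=x+e_\beta$. Every point of $(x,y']$ agrees with $x$ below $\beta$, so none lies in $L_\beta$.

(iii) Let $m_0$ be the unique element of $L_\alpha$ that agrees with $m$ below $\alpha$. If $m_0\le m$, take $l=m_0$. Otherwise take $l=m_0+(m(\alpha)-1)e_\alpha$. In both cases, a point of $(l,m]\cap L_\alpha$ would have to be $m_0$, which is not in $(l,m]$. ∎

### 4.2 Two spaces

A *ray* is either $L$ or a class ${\uparrow}l=\{m:m\ge l\}$. Both our spaces have the form
$$X=(L\times K)\cup\{*\},$$
where $K$ is a set-sized space. The basic opens are the classes $J\times V$, with $J$ a ray and $V$ open in $K$, together with the neighbourhoods of $*$ specified below.

**Space I.** Here $\kappa=\omega$ and $K$ is a single point, which we suppress. The basic neighbourhoods of $*$ are $J\cup\{*\}$ for all rays $J$.

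**Space II$_\kappa$.** Here $K=\kappa\sqcup\{\infty,o\}$. Every point except $\infty$ is isolated. A set containing $\infty$ is open if and only if it contains $o$ and a nonempty final segment of $\kappa$. The only neighbourhood of $*$ is $X$, whose ray we take to be $L$.

Basic opens are coded by sets. Let $\mathcal S_\alpha$ be the set of basic opens whose ray is $L$, or is ${\uparrow}l$ with $l\in L_\alpha$. Every name is an $\mathcal S_\alpha$-name for some $\alpha$. In both spaces, $*$ has a neighbourhood base in $\mathcal S_1$.

Call $Y\subseteq X$ *$\alpha$-saturated* if $(l,k)\in Y\leftrightarrow(m,k)\in Y$ whenever $l\sim_\alpha m$. Members of $\mathcal S_\alpha$ are $\alpha$-saturated. Saturation is preserved by unions, intersections and $\Rightarrow$. It is preserved by interior because the $\sim_\alpha$-classes are convex. Lemma 6(iii) has two consequences:

- An $\alpha$-saturated class is determined by its trace on the set $(L_{\alpha+1}\times K)\cup\{*\}$.
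- An $\alpha$-saturated open class is a union of members of $\mathcal S_{\alpha+1}$.

By the first, the recursion for atomic formulas on $\mathcal S_\alpha$-names is an ordinary set-valued recursion. By induction on names, its result does not depend on $\alpha$. So the semantics of Section 2 is well defined.

A definable automorphism $\sigma$ of $L$ acts on $X$ by $\sigma(l,k)=(\sigma l,k)$ and $\sigma(*)=*$. It permutes the basic opens, hence the names, and it fixes check names. Induction on names and formulas gives
$$\|\varphi(\sigma\vec a)\|=\sigma\|\varphi(\vec a)\|.\tag{3}$$

**Lemma 7.** *For any formula $\varphi$ and $\mathcal S_\alpha$-names $\vec a$, the class $\|\varphi(\vec a)\|$ is $\alpha$-saturated.*

*Proof.* Let $l<l'$ with $l\sim_\alpha l'$. By Lemma 6, choose $y>l'$ with $y\sim_\alpha l'$, and an automorphism $\sigma$ that sends $l$ to $l'$ and fixes ${\uparrow}y$ pointwise. Put $U={\uparrow}l'\times K$.

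Each $c\in L_\alpha$ satisfies $c\le l$ or $c>y$. In the first case, both ${\uparrow}c$ and ${\uparrow}\sigma c$ include ${\uparrow}l'$. In the second, $\sigma c=c$. Hence $W\cap U=\sigma W\cap U$ for all $W\in\mathcal S_\alpha$. By induction on names, $U\Vdash\sigma a=a$ for every $\mathcal S_\alpha$-name $a$. Together with (3), this gives
$$(l,k)\Vdash\varphi(\vec a)\iff(l',k)\Vdash\varphi(\sigma\vec a)\iff(l',k)\Vdash\varphi(\vec a).\qquad∎$$

**Lemma 8.** *Each $\mathcal S_\alpha$ is good.*

*Proof.* Let $P$, $W$, a cover of $P\cap W$, and $z\in P\cap W$ be given. If $z=*$, use its neighbourhood base in $\mathcal S_1$.

Let $z=(m,k)$, and let $J_P,J_W$ be the rays of $P,W$. Choose a point $l$ and a ray $J$ as follows.

- If $J_P\subsetneq J_W$, write $J_P={\uparrow}l$ and put $J=J_W$.
- If $J_W\subseteq J_P$, choose $l\in L_\alpha\cap J_W$ with $l\le m$, and put $J={\uparrow}l$. When $J_W=L$, this is possible because $L_1$ is coinitial.

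In both cases $m\in J\subseteq J_W$, $J_P\cap J={\uparrow}l$, and $(l,k)\in P\cap W$. Take a member $O$ of the cover containing $(l,k)$, and an open $V\ni k$ with ${\uparrow}l\times V\subseteq O\cap W$. Then $G=J\times V$ lies in $\mathcal S_\alpha$, and it satisfies $z\in G\subseteq W$ and $P\cap G\subseteq O$. ∎

### 4.3 The set existence axioms

**Proposition 9.** *Both spaces validate $\mathrm{CZF+Sep+REA}$.*

*Proof.* Extensionality, Set Induction, Pairing, Union and Strong Infinity are covered by (S3) and (S4).

*Separation.* Let $a$ and the parameters of $\varphi$ be $\mathcal S_\alpha$-names. For $(x,W)\in a$, Lemma 7 shows that $W\cap\|\varphi(x)\|$ is a union of members of $\mathcal S_{\alpha+1}$. So the name (2), formed with $\varphi$ and $\mathcal S_{\alpha+1}$, denotes the required subset.

*Strong Collection.* Apply Lemmas 2 and 8, with $\mathcal Y$ the class of all names.

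*REA.* Let $a$ be an $\mathcal S_\alpha$-name. Choose a regular $\lambda>|\mathcal S_\alpha|$ such that $a$ and all names occurring hereditarily in it have cardinality less than $\lambda$. The $\mathcal S_\alpha$-names with this property form a set $\mathcal Y$. Put $r=\mathcal Y\times\{X\}$. It is valid that $r$ is transitive and $a\in r$.

Let $c\in\mathcal Y$, and let a basic $P$ force $R\in\mathrm{mv}(c,r)$. Lemma 2 gives $b\subseteq\mathcal Y\times\mathcal S_\alpha$ with $|b|<\lambda$ and $P\Vdash\mathrm{Coll}(c,b,xRy)$. Then $b\in\mathcal Y$. So it is valid that $r$ is regular.

*Fullness.* This follows from the axioms already verified. Given $A$ and $B$, take a regular $r$ with $A,A\times B\in r$. For $R\in\mathrm{mv}(A,B)$, apply regularity to $\{(x,(x,y)):(x,y)\in R\}$. This yields $S\in r$ with $S\subseteq R$ and $S\in\mathrm{mv}(A,B)$. Thus $r\cap\mathrm{mv}(A,B)$ is full. ∎

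### 4.4 Choice and omniscience

Suppose $z\Vdash f:\check D\to\check B$. By (S2) and (S4), there is a unique function $f_z:D\to B$ such that $z\Vdash f(\check d)=\check b$ whenever $f_z(d)=b$.

**Proposition 10.** *Space I validates LPO.*

*Proof.* Any two nonempty opens of Space I meet. If an open $U$ forces $f\in2^\omega$, it follows that $f_z$ is the same function $h$ for all $z\in U$. Thus $U\Vdash f=\check h$, and (S4) applies. ∎

**Proposition 11.** *Space $\mathrm{II}_\kappa$ validates RDC, PAx and MP. Every check name denotes a base. If $|D|<\kappa$, then the check name of $B^D$ denotes the set of all functions from $\check D$ to $\check B$.*

*Proof.* Call $X$ and the opens ${\uparrow}l\times V$ *principal*. They form a base closed under binary intersections. We first prove, by the standard mixing argument:

> If $P$ is principal and $P\Vdash\exists y\,\varphi(y)$, then $P\Vdash\varphi(y)$ for a single name $y$.

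For $P=X$, take a witness at $*$. Let $P={\uparrow}l\times V$. If $\infty\in V$, a witness at $(l,\infty)$ works on ${\uparrow}l\times V_0$ for some open $V_0$ with $\infty\in V_0\subseteq V$. Each remaining $k\in V$ is isolated, and a witness at $(l,k)$ works on ${\uparrow}l\times\{k\}$. So $P$ is partitioned into a set of basic opens $P_j$ with witnesses $y_j$. The name
$$y=\bigcup_j\{(x,W\cap P_j):(x,W)\in y_j\}$$
satisfies $P_j\Vdash y=y_j$ for all $j$. This proves the claim.

*RDC.* Let a principal $P$ force the premise and $\varphi(x_0)$. Use the claim and dependent choice in ZFC to choose names $x_n$ with $P\Vdash\varphi(x_{n+1})\wedge\psi(x_n,x_{n+1})$. The name $\{(\langle n,x_n\rangle,X):n\in\omega\}$ denotes the required sequence on $P$.

*Bases.* Let $p=\{(\check\jmath,P_j):j\in I\}$, with each $P_j$ principal. Let a principal $P$ force that $R$ is a relation with domain $p$. Choose $y_j$ with $P\cap P_j\Vdash\langle\check\jmath,y_j\rangle\in R$. Distinct check names are forced to be distinct. So $\{(\langle\check\jmath,y_j\rangle,P_j):j\in I\}$ denotes a function with domain $p$, and $P$ forces that it is included in $R$. Thus $p$ denotes a base. In particular, every check name does.

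*PAx.* We have $L\times V=\bigcup_{l\in L_1}{\uparrow}l\times V$. So every name is validly equal to a name $a=\{(x_j,P_j):j\in I\}$ with each $P_j$ principal. Then $\{(\langle\check\jmath,x_j\rangle,P_j):j\in I\}$ denotes a surjection from the base $p$ onto $a$.

*Function sets.* By regularity of $\kappa$, an intersection of fewer than $\kappa$ neighbourhoods of a point is a neighbourhood. If $|D|<\kappa$ and $z\Vdash f:\check D\to\check B$, then $z\Vdash f=\check h$ for $h=f_z$. Conversely, each $\check h$ with $h\in B^D$ denotes such a function, by (S4).

*MP.* For each point $z$, there is a nonempty open $U$ included in every neighbourhood of $z$. For $z=(l,k)$ with $k\ne\infty$, take ${\uparrow}l\times\{k\}$. For $z=(l,\infty)$, take ${\uparrow}l\times\{o\}$. For $z=*$, take $X$.

Suppose $z\Vdash f\in2^\omega\wedge\neg\neg\exists n\,f(n)=1$. If $f_z$ were identically zero, $U$ would force both $\forall n\,f(n)=0$ and $\neg\neg\exists n\,f(n)=1$. So $f_z(n)=1$ for some $n$, and $z\Vdash\exists n\,f(n)=1$. ∎

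## 5. Undefinability

Say that a model *has a definable full set* for a pair if the two statements in (1) are valid for some $\chi$. We now allow check names as parameters of $\chi$.

**Lemma 12.** *Suppose one of our models has a definable full set for $(A,2)$. Then there is $\alpha$ with the following property. Whenever $*\Vdash R\in\mathrm{mv}(A,2)$, there is a name $S$ such that*

1. *$*\Vdash S\subseteq R\wedge S\in\mathrm{mv}(A,2)$, and*
2. *for every definable automorphism $\sigma$ of $L$, some $\mathcal S_\alpha$-name $S'$ satisfies $*\Vdash\sigma S=S'$.*

*Proof.* Choose $C$ with $*\Vdash\chi(C)$, and $\alpha$ such that $C$ is an $\mathcal S_\alpha$-name. By fullness, choose $S$ satisfying condition 1 and $*\Vdash S\in C$.

By (3), $*\Vdash\chi(\sigma C)\wedge\sigma S\in\sigma C$. Uniqueness gives $*\Vdash\sigma C=C$, so $*\Vdash\sigma S\in C$. Hence $*\Vdash\sigma S=S'$ for some $S'\in\operatorname{dom}C$. ∎

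**Proposition 13.** *The model over Space I has no definable full set for $(\omega,2)$.*

*Proof.* Suppose it has one. Let $(l_n)_{n\in\omega}$ be increasing and cofinal in $L$, and put
$$R=\{(\langle n,0\rangle,{\uparrow}l_n\cup\{*\}):n\in\omega\}\cup\{(\langle n,1\rangle,L):n\in\omega\}.$$
Then $R\in\mathrm{mv}(\omega,2)$ is valid. Take $\alpha$ and $S$ from Lemma 12, and choose $m$ such that ${\uparrow}m\Vdash S\subseteq R$.

Put $Y_n=L\cap\|\langle n,0\rangle\in S\|$, an upward closed class. The point $*$ does not force $\langle n,1\rangle\in R$, so it forces $\langle n,0\rangle\in S$. Hence $Y_n\ne\emptyset$. Also $Y_n\cap{\uparrow}m\subseteq{\uparrow}l_n$, so each $x\ge m$ lies outside some $Y_n$.

We can therefore choose numbers $n_j$ and a cofinal sequence
$$m\le x_0<y_0<x_1<y_1<\cdots$$
with $x_j\notin Y_{n_j}$ and $y_j\in Y_{n_j}$. Apply Lemma 6(i) and (ii) on all the intervals $[x_j,x_{j+1}]$ at once. This gives a definable automorphism $\sigma$ with $\sigma x_j=x_j$ and $\sigma y_j\sim_\alpha x_j$ for all $j$.

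By Lemma 12, there is an $\mathcal S_\alpha$-name $S'$ with $*\Vdash\sigma S=S'$. For large $j$ we have ${\uparrow}x_j\Vdash\sigma S=S'$. By (3), the class $\|\langle n_j,0\rangle\in S'\|$ then contains $\sigma y_j$ but not $x_j$. This contradicts its $\alpha$-saturation. ∎

**Proposition 14.** *The model over Space $\mathrm{II}_\kappa$ has no definable full set for $(2^{\check\kappa},2)$.*

*Proof.* In this space, whatever is forced at $*$ is valid. Let $(l_\xi)_{\xi<\kappa}$ be decreasing and coinitial in $L$, and put
$$q=\{(\check\xi,{\uparrow}l_\xi\times K):\xi<\kappa\}.$$
Inside the model, define $R\subseteq2^{\check\kappa}\times2$ by
$$\begin{aligned}
(f,1)\in R&\iff\exists\eta\in\check\kappa\ f(\eta)=1,\\
(f,0)\in R&\iff(\forall\eta\in\check\kappa\ f(\eta)=0)\ \vee\ (\exists\zeta\in q\ \forall\eta\in\zeta\ f(\eta)=0).
\end{aligned}$$

*Step 1: $R$ is total.* Let $z\Vdash f\in2^{\check\kappa}$. If $f_z$ takes the value $1$, then $z\Vdash(f,1)\in R$. Suppose $f_z$ is identically zero.

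If $z=*$, then each statement $f(\check\eta)=0$ is valid, so the first disjunct holds. If $z=(l,k)$, choose $\zeta$ with $l_\zeta\le l$. Then $z\Vdash\check\zeta\in q$. Since $|\zeta|<\kappa$, we also have $z\Vdash\forall\eta\in\check\zeta\ f(\eta)=0$. In both cases $z\Vdash(f,0)\in R$.

*Step 2: a total subrelation determines a cut of $L$.* Suppose there is a definable full set, and take $\alpha$ and $S$ from Lemma 12. Consider the $\mathcal S_1$-name
$$g=\{(\langle\check\xi,1\rangle,L\times\{\xi\}):\xi<\kappa\}\cup\{(\langle\check\xi,0\rangle,L\times(K\setminus\{\xi\})):\xi<\kappa\}.$$
It is fixed by every $\sigma$, and $L\times K\Vdash g\in2^{\check\kappa}$. Put $Y=\|\langle g,0\rangle\in S\|$.

Fix $y\in L$. The function $g_{(y,\infty)}$ is identically zero, so $(y,\infty)$ does not force $\langle g,1\rangle\in R$. Totality of $S$ gives $(y,\infty)\in Y$. Since $Y$ is open, $(y,\xi)\in Y$ for some $\xi<\kappa$.

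Now let $(l,\xi)$ be any point of $Y$ with this second coordinate. It forces $\langle g,0\rangle\in R$ and $g(\check\xi)=1$. So it forces the second disjunct in the definition of $R$, with a witness $\check\zeta$ satisfying $\zeta\le\xi$ and $l\ge l_\zeta$. Hence $l\ge l_\xi$. Choosing $x<l_\xi$, we obtain
$$x<y,\qquad(x,\xi)\notin Y,\qquad(y,\xi)\in Y.$$

*Step 3: moving the cut.* By Lemma 6, choose $\sigma$ with $\sigma x=x$ and $\sigma y\sim_\alpha x$. The class $\sigma Y$ contains $(\sigma y,\xi)$ but not $(x,\xi)$, so it is not $\alpha$-saturated.

By Lemma 12, however, $\sigma S=S'$ is valid for some $\mathcal S_\alpha$-name $S'$. By (3), $\sigma Y=\|\langle g,0\rangle\in S'\|$, which is $\alpha$-saturated. This is a contradiction. ∎

### Proof of Theorem B

Each model is an interpretation in ZFC. Derivations as in (1), in a theory that the model validates, would give it a definable full set. If we have excluded this, they yield a contradiction in ZFC.

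Part (a) follows from Propositions 9, 10 and 13.

Space $\mathrm{II}_\kappa$ validates $T^+$, by Propositions 9 and 11. Suppose $|D|\ge\kappa$, and fix an injection $\iota:\kappa\to D$. By (S4), the range of $\check\iota$ is a decidable subset of $\check D$ in the model. Extension by zero and restriction along $\check\iota$ therefore make $2^{\check\kappa}$ a retract of $2^{\check D}$. Lemma 1 and Proposition 14 give:
$$\text{if }|D|\ge\kappa,\text{ the model has no definable full set for }(2^{\check D},2).\tag{4}$$

For (b), take $\kappa=\omega$ if $n=0$, and $\kappa=\beth_{n-1}^+$ otherwise. Every type of level less than $n$ has cardinality less than $\kappa$. By induction on types, using (S4) and Proposition 11, every type of level at most $n$ is denoted by its own check name. These types are therefore bases, so $\mathrm{AC}^n$ is valid. Since $|N_n|=\beth_n\ge\kappa$, (4) applies with $D=N_n$.

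For (c), take $\kappa=\beth_\omega^+$. Every finite type is now denoted by its check name, so $\mathrm{AC_{FT}}$ is valid. The same is true of $2^\omega$, so LPO is valid by (S4).

By Proposition 11, the check name of the sequence $(N_n)_{n\in\omega}$ validly satisfies the recursion defining that sequence. Hence $N_\omega$ is denoted by its check name. Since $|N_\omega|=\beth_\omega<\kappa$, so is $D=2^{N_\omega}$. Finally $|D|\ge\kappa$, and (4) applies. ∎

### Proof of Corollary C

(i) A theory in this interval with wEP would define a full set for the pair in Theorem B(c). The same formula would work in $T^++\mathrm{AC_{FT}+LPO}$.

(ii) If $m\le n$, then $N_m$ is a base, so $2^{N_m}$ is a definable full set for $(N_m,2)$.

Let $m>n$. The set $N_0$ is a definable retract of $N_1$, and the operation $A\mapsto\omega^A$ preserves retracts. So $N_{n+1}$ is a definable retract of $N_m$. Also $2^{N_n}$ is a retract of $N_{n+1}$, by truncating values at $1$. Lemma 1 and Theorem B(b) now show that $T$ defines no full set for $(N_m,2)$. ∎
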